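\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\vep}{\varepsilon}
\newcommand{\bt}{\mathbf t}

\begin{document}

\title{Multiple Non-recurrence along Lacunary Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-recurrence of higher order is studied along an arbitrary lacunary
sequence $(n_m)$. It is shown that there is always a weakly mixing
transformation $T$ and a set $A$ of positive measure with
$A\cap T^{-n_m}A\cap T^{-2n_m}A=\emptyset$ for all $m$. The transformation
can be taken partially mixing, the first order at which recurrence fails
can be any prescribed $\ell\ge2$, and the partial mixing constant can be
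made to approach $1$ as $\ell$ grows. No growth condition weaker than
lacunarity has these consequences. The question of Bergelson, del Junco,
Lema\'nczyk and Rosenblatt, which concerns order $\ell=1$, is not settled
here.
\end{abstract}

\maketitle

\section{\bf Introduction}\label{intro}

Throughout, a dynamical system $(X,\mathcal B,p,T)$ consists of a standard
non-atomic probability space and an invertible measure-preserving
transformation. A sequence $(n_m)$ is a strictly increasing sequence of
positive integers. It is {\em lacunary} if $n_{m+1}\ge\rho n_m$ for some
$\rho>1$ and all $m$. For $\ell\ge1$, we call $(n_m)$ a {\em sequence of
$\ell$-non-recurrence} for $T$ if some set $A$ with $p(A)>0$ satisfies
\[
p(A\cap T^{-n_m}A\cap\ldots\cap T^{-\ell n_m}A)=0\quad\text{for all }m.
\]
We want to know how much mixing this property can coexist with, when
nothing is known about $(n_m)$ except its rate of growth.

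A lacunary sequence is always a sequence of $1$-non-recurrence for some
irrational rotation, by Pollington~\cite{Poll} and de Mathan~\cite{deM}.
Bergelson, del Junco, Lema\'nczyk and Rosenblatt~\cite{BJLR} asked whether
the rotation can be replaced by a weakly mixing transformation. They
proved that it can when $\sum n_m/n_{m+1}<\infty$, and they observed that
Chacon's transformation handles one particular sequence with bounded
ratios. Grivaux~\cite{Gr} treated, among others, the sequences with
$n_{m+1}/n_m\to\infty$ and those with $n_m\mid n_{m+1}$. Recently
Liu~\cite{Liu} gave a criterion based on divisibility which covers finitely
generated multiplicative semigroups. These results give
$\ell$-non-recurrence for every $\ell$ along the sequences to which they
apply. But they rely on large ratios or on arithmetic structure, and a
lacunary sequence need have neither. The sequence $(2^m+m)$ is even a
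Kazhdan sequence; see~\cite{BGM}.

We show that from order two on, no such hypothesis is needed, and that much
more than weak mixing can be had. Say that $T$ is {\em $\alpha$-mixing on
$s$ sets} if for all $E_1,\ldots,E_s\in\mathcal B$,
\begin{equation}\label{pm}
\liminf\, p(T^{-t_1}E_1\cap\ldots\cap T^{-t_s}E_s)\ge
\alpha\,p(E_1)\cdots p(E_s),
\end{equation}
where $t_1<\ldots<t_s$ and all the gaps $t_{a+1}-t_a$ tend to infinity. For
$s=2$ and $\alpha>0$ this is the {\em partial mixing} of Friedman and
Ornstein~\cite{FO}. It implies mild mixing and weak mixing.

\begin{thm}\label{main}
Let $(n_m)$ be lacunary, let $\ell\ge2$ and let $\vep>0$. There is a
dynamical system for which $(n_m)$ is a sequence of $\ell$-non-recurrence
and which, for each $2\le s\le\ell$, is $\alpha_s$-mixing on $s$ sets with
\[
\alpha_s=\Big(1-\frac{s-1}{\ell}\Big)^{s(s-1)/2}-\vep.
\]
\end{thm}

Here is what this gives for an arbitrary lacunary sequence.
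\medskip

\noindent {\bf a)} It is a sequence of $2$-non-recurrence for some weakly
mixing transformation. This transformation can be made $\alpha$-mixing on
two sets for any given $\alpha<\frac12$.
\medskip

\noindent {\bf b)} For each $\ell\ge2$, it is a sequence of
$\ell$-non-recurrence for a weakly mixing transformation that has no
sequence of $(\ell-1)$-non-recurrence at all. See
Proposition~\ref{basic}.
\medskip

\noindent {\bf c)} Given $s$ and $\alpha<1$, it is a sequence of
$\ell$-non-recurrence, for some $\ell$, for a transformation that is
$\alpha$-mixing on $s$ sets. The value $\alpha=1$ is excluded by the
recently announced theorem~\cite{OAI} that mixing implies mixing of all
orders. That theorem is not used below.
\medskip

\noindent {\bf d)} Lacunarity is exactly the right growth condition for
each of these statements. See Proposition~\ref{growth}.
\medskip

The theorem falls short of the question in~\cite{BJLR}, which is the case
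$\ell=1$. A partially mixing transformation has no sequence of
$1$-non-recurrence, so the systems built here cannot answer it.
Proposition~\ref{orderone} records an approximate statement at order one.

Transformations with partial or light mixing that fails at a higher order
go back to Friedman and Thomas~\cite{FT} and to Friedman and
King~\cite{FK}. There the bad times are produced by the construction,
whereas here they are prescribed. Frantzikinakis, Lesigne and
Wierdl~\cite{FLW} separated the orders of recurrence for sets of integers,
using systems that are not weakly mixing. Our construction borrows three
familiar devices. We follow a word by its complement, as in Keane's
generalized Morse sequences~\cite{Keane}. We insert random offsets, in the
spirit of Ornstein~\cite{Orn}. We split the sequence and take a product, as
in Furstenberg~\cite{Furst} and in~\cite{BJLR}.

Section~\ref{general} collects general facts. Section~\ref{construction}
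contains the construction for sequences with large ratios, and
Section~\ref{lacunary} deduces Theorem~\ref{main}.

\section{\bf Generalities on Partial Mixing and Non-recurrence}
\label{general}

We begin with some standard observations.

\begin{prop}\label{basic} Let $s\ge2$ and $0<\alpha\le1$.
\medskip

\noindent a) Let $\mathcal C\subset\mathcal B$ be a family whose finite
disjoint unions are dense in the measure algebra. If \eqref{pm} holds for
sets in $\mathcal C$, then it holds for all sets.
\medskip

\noindent b) If $T$ is $\alpha$-mixing on $s$ sets, then $T$ is weakly
mixing, no non-trivial set is rigid along any sequence, and $T$ has no
sequence of $(s-1)$-non-recurrence.
\end{prop}

\begin{proof}
The lower limit is superadditive, so \eqref{pm} passes to finite disjoint
unions in each variable. Replacing each $E_a$ by $E_a'$ changes either side
by at most $\sum_a p(E_a\triangle E_a')$. This proves a).

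For b), taking some of the sets equal to $X$ shows that $T$ is
$\alpha$-mixing on two sets. Apply this to $E$ and $X\setminus E$. If
$p(E\triangle T^{-n_m}E)\to0$, we get $p(E)\in\{0,1\}$. In particular $T$
is ergodic. By a), $T\times T$ is $\alpha^2$-mixing on two sets, so it is
ergodic too. For the last assertion take $t_a=(a-1)n_m$ in \eqref{pm}.
\end{proof}

Next we check that the growth hypothesis in Theorem~\ref{main} cannot be
relaxed. For single recurrence compare Ajtai, Havas and
Koml\'os~\cite{AHK}. Sets of the form used in the proof appear
in~\cite{Gr}.

\begin{prop}\label{growth}
Let $\vep_m>0$ and $\vep_m\to0$. There is a sequence with
$n_{m+1}\ge(1+\vep_m)n_m$ for all $m$ that is not a sequence of
$\ell$-non-recurrence for any $\ell$ and any dynamical system.
\end{prop}

\begin{proof}
At stage $N$, first extend the sequence by rapidly growing terms until all
the remaining $\vep_m$ are at most $1/N$. Then append
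$c_N,2c_N,\ldots,Nc_N$ with $c_N$ large. The growth condition holds.

Let $p(A)>0$ and $\ell\ge1$. By Szemer\'edi's theorem~\cite{Sz}, for large
$N$ every subset of $\{1,\ldots,N\}$ with at least $p(A)N$ elements
contains a progression of length $\ell+1$. The function
$\sum_{i=1}^N1_A\circ T^{ic_N}$ has mean $p(A)N$, so it is at least $p(A)N$
on a set of positive measure. Hence
$p\big(\bigcap_{i=0}^{\ell}T^{-idc_N}A\big)>0$ for some $1\le d\le N$, and
$dc_N$ is a term of the sequence.
\end{proof}

\section{\bf Construction for Sequences with Large Ratios}
\label{construction}

In this section we fix $\ell\ge2$ and put $D=\ell+31$. We also fix a number
$Q$ and a sequence $(h_k:k\ge1)$ with
\begin{equation}\label{Q}
Q\ge32(D+1),\qquad h_1\ge12,\qquad h_{k+1}\ge Qh_k.
\end{equation}
We build a measure on $\{0,1\}^\Z$ that is invariant under the shift $T$,
where $(Tx)_i=x_{i+1}$.

\subsection{\bf Units and Words}\label{words}

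For a binary word $u$, let $|u|$ be its length and let $\bar u$ be the word
obtained by exchanging $0$ and $1$. A {\em unit of step $h$} is a word of
one of the following two forms:
\[
\begin{array}{lll}
\text{\em regular:}& u\,\bar u\,w_1\cdots w_{\ell-2},&
|u|=|w_1|=\ldots=|w_{\ell-2}|=h;\\[2pt]
\text{\em adjusting:}& u\,v\,\bar u\,\bar v\,u,&
|u|+|v|=h,\quad h/4\le|u|\le3h/4.
\end{array}
\]
The intervals occupied by the displayed pieces are the {\em slots} of the
unit. Two slots of a unit have the {\em same name} if they carry the same
symbol from $u,v,w_1,\ldots,w_{\ell-2}$, with or without a bar. Every slot
has length between $h/4$ and $h$. Slots with the same name lie together in
an interval of length less than $3h$. The complement of a unit is a unit.

The first lemma explains why units are useful: the constraint we need
survives arbitrary concatenation.

\begin{lem}\label{noAP}
Let $x\in\{0,1\}^\Z$ be a concatenation of units of step $h$. Then for no
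$i$ do we have $x_i=x_{i+h}=\ldots=x_{i+\ell h}$.
\end{lem}

\begin{proof}
Call each adjusting unit, and the part $u\bar u$ of each regular unit, a
{\em stretch}. If $j$ and $j+h$ lie in one stretch, then $x_j\ne x_{j+h}$.
Stretches have length at least $2h$. So if $j$ lies in a stretch, then at
least one of $j-h$ and $j+h$ lies in the same stretch. It is therefore
enough to show that one of the inner terms $i+h,\ldots,i+(\ell-1)h$ lies in
a stretch.

Suppose that none does. Two consecutive inner terms cannot be separated by
a stretch, so all of them lie in one gap between stretches. They span
$(\ell-2)h+1$ positions, while a gap has length at most $(\ell-2)h$. This
is a contradiction.
\end{proof}

Adjusting units allow us to fill an interval of any large length exactly.

\begin{lem}\label{tile}
If $h\ge12$, then every integer that is at least $30h$ is a sum of lengths
of adjusting units of step $h$.
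\end{lem}

\begin{proof}
The possible lengths form an interval of integers $[b,b']$ with $b\le3h$
and $b'-b\ge h/2-2\ge h/3$. Sums of $c$ lengths fill $[cb,cb']$. For
$c\ge9$ we have $cb'\ge(c+1)b$. So every integer from $9b$ on is such a
sum.
\end{proof}

For $k\ge0$, call an integer $L$ {\em $k$-admissible} if
$h_{k+1}/4\le L\le h_{k+1}$. For each such $L$ we define a random word
$W_k(L)$ on the positions $0,\ldots,L-1$. The word $W_0(L)$ consists of
independent fair bits. For $k\ge1$, note that \eqref{Q} gives
$L\ge8(D+1)h_k$, and proceed as follows.
\begin{enumerate}
\item Choose an {\em offset} $\theta$ uniformly in
$\{0,\ldots,\ell h_k-1\}$. Set aside a left margin of length
$30h_k+\theta$.
\item After the margin, lay out as many regular units of step $h_k$ as
possible while leaving a right margin of length at least $30h_k$. Both
margins then have length less than $(30+\ell)h_k$.
\item Cut the margins into adjusting units of step $h_k$, by a fixed rule
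provided by Lemma~\ref{tile}.
\item In each unit, assign to each name an independent copy of
$W_{k-1}(L')$, where $L'$ is the length of its slots. Write this word into
those slots, complemented where there is a bar.
\end{enumerate}
All slot lengths are $(k-1)$-admissible, so the last step makes sense.

For $k\ge1$, let $\mu_k$ be the law of the following random element of
$\{0,1\}^\Z$. Concatenate independent regular units of step $h_k$, filled
as in (4), and translate the result by a uniform element of
$\{0,\ldots,\ell h_k-1\}$. The measure $\mu_k$ is $T$-invariant.

Two facts follow by induction on $k$. First, the law of $W_k(L)$ and the
measure $\mu_k$ are invariant under complementation. Second, $W_k(L)$ and
$\mu_k$-almost every sequence are concatenations of units of step $h_j$,
for each $1\le j\le k$.

Call a position $i$ of $W_k(L)$ {\em central} if $Dh_k\le i<L-Dh_k$. For
such an $i$, the interval $[i-h_k,i+h_k]$ misses both margins for every
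value of $\theta$. Also, the position of $i$ within its regular unit is
uniformly distributed. Hence
\begin{equation}\label{central}
\begin{gathered}
\text{if $i$ is central, the restriction of $W_k(L)$ to $[i-h_k,i+h_k]$}\\
\text{has the same law as the restriction of $\mu_k$ to $[-h_k,h_k]$.}
\end{gathered}
\end{equation}

\subsection{\bf The Limit Measure}\label{limit}

The margins take up a proportion of each word that need not be summable in
$k$. Nevertheless the local statistics converge, because the margins are
themselves filled with words of the previous level.

Fix $r\ge0$. For two laws on $\{0,1\}^{[-r,r]}$, let $\|\nu-\nu'\|$ be the
largest difference of the probabilities they give to an event. We identify
a measure on $\{0,1\}^\Z$ with its marginal on $[-r,r]$. If
$[i-r,i+r]\subset[0,L)$, let $d_k(L,i;\nu)$ be the distance from $\nu$ to
the law of $W_k(L)$ on that interval. Otherwise put $d_k(L,i;\nu)=1$.
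Finally let
\[
\Delta_k(\nu)=\max_{L\ k\text{-admissible}}\ \frac1L\sum_{i=0}^{L-1}
d_k(L,i;\nu).
\]

\begin{prop}\label{conv}
The measures $\mu_k$ converge on cylinder sets to a $T$-invariant
probability measure $\mu$, and $\Delta_k(\mu)\to0$ for every $r$. The set
$A=\{x:x_0=1\}$ has $\mu(A)=\frac12$ and
\[
\mu(A\cap T^{-h_j}A\cap\ldots\cap T^{-\ell h_j}A)=0\quad\text{for all }j.
\]
\end{prop}

\begin{proof}
Write $\delta_k=\Delta_k(\mu_k)$. Let $k\ge2$ be so large that $h_k\ge r$.
Under $\mu_k$ the origin occupies a uniformly distributed position in a
slot of length $h_k$. Given this position, the content of the slot has the
law of $W_{k-1}(h_k)$. By convexity of the distance,
\begin{equation}\label{step}
\|\mu_k-\mu_{k-1}\|\le\delta_{k-1}.
\end{equation}

Now let $L$ be $k$-admissible. By \eqref{central}, $d_k(L,i;\mu_k)=0$ for
central $i$. Given $\theta$, any other $i$ occupies some position $i'$ in a
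slot of some length $L'$. Convexity and \eqref{step} give
\[
d_k(L,i;\mu_k)\le\mathbb E_\theta\big[d_{k-1}(L',i';\mu_{k-1})\big]
+\delta_{k-1}.
\]
This includes the cases in which $[i-r,i+r]$ leaves the slot or the word,
since then $d_{k-1}(L',i';\mu_{k-1})=1$. There are $2Dh_k$ non-central
positions. For each $\theta$, the slots containing them have total length
at most $2(D+1)h_k$. Summing over $i$, we obtain
\[
\sum_{i=0}^{L-1}d_k(L,i;\mu_k)\le2(D+1)h_k\delta_{k-1}+2Dh_k\delta_{k-1}
\le4(D+1)h_k\delta_{k-1}.
\]
Since $L\ge8(D+1)h_k$, this shows that $\delta_k\le\delta_{k-1}/2$.

So $\sum\delta_k<\infty$, and by \eqref{step} the marginals of $\mu_k$ on
$[-r,r]$ converge. As $r$ is arbitrary, this defines $\mu$, which is
invariant under $T$ and under complementation. Also
$\Delta_k(\mu)\le\delta_k+\|\mu_k-\mu\|\to0$. By Lemma~\ref{noAP}, the
cylinder set in the statement has $\mu_k$-measure zero for all $k\ge j$.
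Therefore it has $\mu$-measure zero.
\end{proof}

\subsection{\bf Twin Blocks and the Mixing Estimate}\label{twins}

To estimate correlations we generate a sample of $\mu_K$ from the top down.
Regard $\Z$ as the only {\em $K$-block}. The random translation cuts it
into regular units, and their slots are the {\em $(K-1)$-blocks}. Two of
these are {\em twins} if they lie in the same unit and have the same name.
In particular, each block is its own twin.

Suppose that the $k$-blocks have been defined, where $1\le k<K$. Each class
of twin $k$-blocks is to receive one word $W_k(L)$, up to complementation.
We choose its offset, which cuts all blocks of the class in the same way
into units of step $h_k$. The slots of these units are the
$(k-1)$-blocks. Two of them are twins if they lie in twin $k$-blocks, in
corresponding units, and have the same name.

For $0\le k<K$, let $\G_k$ be the $\sigma$-algebra generated by the initial
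translation and the offsets of the $j$-blocks with $k<j<K$. Thus
$\G_{K-1}\subset\ldots\subset\G_0$, and $\G_k$ determines the $k$-blocks
and their twin classes. We use two properties of this description.
\medskip

\noindent (P1) Given $\G_k$, the contents of pairwise non-twin $k$-blocks
are independent, and the content of a block of length $L$ has the law of
$W_k(L)$. Here we use the invariance of that law under complementation.
\medskip

\noindent (P2) Given the length of the $k$-block containing a fixed integer
$t$, the position of $t$ in that block is uniform. Indeed, the law of the
partition into $k$-blocks is translation invariant. So the probability that
a block of length $L$ starts at $t-i$ does not depend on $i$.
\medskip

Call a pair $t<t'$ {\em resonant with $h$} if $|t'-t-h|\le3h/Q$. For
$\bt=(t_1,\ldots,t_s)$ with $t_1<\ldots<t_s$, let $b(\bt)$ be the number of
indices $j$ such that some pair of coordinates of $\bt$ is resonant with
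$h_j$. For $2\le s\le\ell$ put
\[
\gamma=1-\frac{s-1}\ell,\qquad
\beta(\bt)=\max\Big\{0,\ \gamma^{\,b(\bt)}-\frac{4s^2D}Q\Big\}.
\]

\begin{lem}\label{nontwin}
Let $k\ge1$. Suppose that all gaps of $\bt$ are at least $3h_{k+1}$ and
that $h_K>2(t_s-t_1)$. Then, with probability at least $\beta(\bt)$, the
$k$-blocks containing $t_1,\ldots,t_s$ are pairwise non-twin.
\end{lem}

\begin{proof}
For $1\le j<K$, let $M(t,j)$ be the event that $t$ is not central in its
$j$-block. Let $H(t,j)$ be the event that $t$ is central in its $j$-block
and lies in the first slot of a regular unit of step $h_j$. By (P2),
\begin{equation}\label{M}
\mathbb P\big(M(t,j)\big)\le\frac{2Dh_j}{h_{j+1}/4}\le\frac{8D}Q.
\end{equation}
The event $H(t,j)$ belongs to $\G_{j-1}$. The offset of the $j$-block is
uniform given $\G_j$, so
\begin{equation}\label{H}
\mathbb P\big(H(t,j)\mid\G_j\big)\le1/\ell.
\end{equation}

Suppose that two coordinates $t<t'$ of $\bt$ lie in twin $k$-blocks. Then
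they lie in twin $i$-blocks for all $k\le i<K$. Their $k$-blocks are
distinct, since these have length at most $h_{k+1}$. Let $j>k$ be the least
index for which $t$ and $t'$ lie in the same $j$-block. Their
$(j-1)$-blocks are then two different slots with the same name in one unit
of step $h_j$. These slots differ by a translation $eh_j$ with
$e\in\{1,2\}$, and $t'-t<3h_j$. The assumption on the gaps now forces
$j\ge k+2$.

So the $(j-2)$-blocks of $t$ and $t'$ are twins as well. This means that
$t$ and $t'-eh_j$ lie in slots with the same name in one unit of step
$h_{j-1}$. Hence
\[
|t'-t-eh_j|<3h_{j-1}\le3h_j/Q.
\]
In particular $h_j/2<t'-t<3h_j$. These inequalities show that $j<K$. Since
$Q>6$, they also determine $j$ from $t'-t$.

If $t$ is central in its $j$-block, then the unit of step $h_j$ containing
it is regular. In that case $e=1$, the pair $t<t'$ is resonant with $h_j$,
and $H(t,j)$ occurs. Otherwise $M(t,j)$ occurs.

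It is therefore enough to avoid two lists of events, both determined by
$\bt$. The first list has at most one event $M(t,j)$ for each pair of
coordinates. By \eqref{M}, its union has probability at most $4s^2D/Q$. The
second list consists of the events $H(t,j)$ for which $t$ is the smaller
member of a pair resonant with $h_j$. It involves $b(\bt)$ values of $j$,
all less than $K$, and at most $s-1$ events for each value.

Fix one such $j$. By \eqref{H}, the events with this $j$ are all avoided
with conditional probability at least $\gamma$ given $\G_j$. The events
with larger indices belong to $\G_j$. Conditioning successively, we see
that the entire second list is avoided with probability at least
$\gamma^{b(\bt)}$.
\end{proof}

\begin{prop}\label{mix}
Let $2\le s\le\ell$ and let $E_1,\ldots,E_s$ be cylinder sets. Then, as all
gaps of $\bt$ tend to infinity,
\[
\mu(T^{-t_1}E_1\cap\ldots\cap T^{-t_s}E_s)\ge
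\beta(\bt)\,\mu(E_1)\cdots\mu(E_s)-o(1).
\]
\end{prop}

\begin{proof}
Choose $r$ so that every $E_a$ depends only on the coordinates in $[-r,r]$.
Take $k$, $\bt$ and $K$ as in Lemma~\ref{nontwin}, and let $\Omega\in\G_k$
be the event in that lemma. If $t_a$ occupies position $i_a$ in a $k$-block
of length $L_a$, put $d_a=d_k(L_a,i_a;\mu)$. By (P2), the expectation of
$d_a$ is at most $\Delta_k(\mu)$.

We claim that on $\Omega$, the conditional probability of
$\bigcap_aT^{-t_a}E_a$ given $\G_k$ is at least
\[
\prod_a\mu(E_a)-\sum_ad_a.
\]
If some interval $[t_a-r,t_a+r]$ leaves its block, then $d_a=1$ and the
claim is trivial. Otherwise, by (P1), the $s$ events are conditionally
independent, and the $a$-th has conditional probability within $d_a$ of
$\mu(E_a)$. This proves the claim. Taking expectations gives
\[
\mu_K\Big(\bigcap_aT^{-t_a}E_a\Big)\ge
\beta(\bt)\prod_a\mu(E_a)-s\Delta_k(\mu).
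\]
Letting $K\to\infty$, we get the same inequality for $\mu$, whenever all
gaps are at least $3h_{k+1}$. By Proposition~\ref{conv},
$\Delta_k(\mu)\to0$ as $k\to\infty$.
\end{proof}

\begin{rem}
For $s=2$ we have $b(\bt)\le1$, so $\beta(\bt)\ge1-1/\ell-16D/Q>0$. Thus
$\mu$ is already partially mixing under \eqref{Q} alone. For example, take
$\ell=2$, $h_1\ge12$ and $h_{k+1}\ge1088h_k$. We get a partially mixing
random $2$-coloring of $\Z$ in which no progression $i,i+h_k,i+2h_k$ is
monochromatic.
\end{rem}

\section{\bf Non-recurrence along Lacunary Sequences}\label{lacunary}

A general lacunary sequence splits into finitely many subsequences with
large ratios. Taking a product could in principle ruin the mixing
constants. It does not, because a given pair of times is resonant with at
most one term of the original sequence.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $n_{m+1}\ge\rho n_m$ with $\rho>1$, and keep $D=\ell+31$.
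Choose $J$ so large that $Q=\rho^J$ satisfies
\begin{equation}\label{J}
Q\ge32(D+1),\qquad\rho\Big(1-\frac3Q\Big)>1+\frac3Q,\qquad
\frac{4\ell^2DJ}Q<\vep.
\end{equation}
Divide the terms $n_m\ge12$ into $J$ subsequences according to the residue
of $m$ modulo $J$. Each subsequence satisfies \eqref{Q}. Let
$\mu^{(1)},\ldots,\mu^{(J)}$ be the corresponding measures from
Proposition~\ref{conv}, and let $\mu^{(0)}$ be the fair Bernoulli measure
on $\{0,1\}^\Z$. Put
\[
p=\mu^{(0)}\times\mu^{(1)}\times\ldots\times\mu^{(J)},
\]
and let $T$ be the product of the shifts. Let $A$ be the set of points
$(x^{(0)},\ldots,x^{(J)})$ with
\[
x^{(0)}_0=1,\qquad x^{(0)}_1=\ldots=x^{(0)}_{11}=0,\qquad
x^{(1)}_0=\ldots=x^{(J)}_0=1.
\]
Then $p(A)=2^{-J-12}$. If $n_m\le11$, the first coordinate shows that
$A\cap T^{-n_m}A=\emptyset$. Every other term belongs to one of the
subsequences, and Proposition~\ref{conv} applied to that coordinate gives
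$p\big(\bigcap_{i=0}^\ell T^{-in_m}A\big)=0$. So $(n_m)$ is a sequence of
$\ell$-non-recurrence. Removing a null set from $A$ makes all these
intersections empty.

Now fix $2\le s\le\ell$. Let $b_c(\bt)$ and $\beta_c(\bt)$ be the
quantities from Section~\ref{twins} for the $c$-th subsequence. By the
second condition in \eqref{J}, no pair of times is resonant with two
different terms of $(n_m)$. Hence
\[
\sum_{c=1}^Jb_c(\bt)\le\frac{s(s-1)}2.
\]
The numbers $\beta_c(\bt)$ and $\gamma^{b_c(\bt)}$ lie in $[0,1]$ and
differ by at most $4\ell^2D/Q$. So by the third condition in \eqref{J},
\[
\prod_{c=1}^J\beta_c(\bt)\ge\prod_{c=1}^J\gamma^{b_c(\bt)}
-\frac{4\ell^2DJ}Q\ge\gamma^{s(s-1)/2}-\vep=\alpha_s.
\]
Let $E_1,\ldots,E_s$ be products of cylinder sets. In the Bernoulli
coordinate their translates are independent once the gaps are large. In
each of the other coordinates we apply Proposition~\ref{mix}. Multiplying
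the estimates gives \eqref{pm} with $\alpha=\alpha_s$ for these sets, and
Proposition~\ref{basic} a) extends it to all sets.
\end{proof}

\begin{rem}
a) When $\vep<\ell^{-\ell(\ell-1)/2}$, all the $\alpha_s$ are positive.
Statements a) and b) of the Introduction then follow from
Proposition~\ref{basic}. Statement c) follows by letting $\ell\to\infty$
and $\vep\to0$ with $s$ fixed. The measure of $A$ depends only on $\rho$,
$\ell$ and $\vep$.
\medskip

\noindent b) Taking products once more shows that any finite union of
lacunary sequences is a sequence of $2$-non-recurrence for a partially
mixing transformation. A countable product of weakly mixing systems is
weakly mixing. So one weakly mixing system can serve for countably many
lacunary sequences, with a different set $A$ for each.
\end{rem}

We return finally to order one. In Section~\ref{construction} a pair
$i,i+h_k$ can straddle the boundary between two units, and then nothing
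prevents a return. Lemma~\ref{noAP} works because this cannot happen to all
the steps of a longer progression. For single returns we can only make the
probability very small, by combining the usual Cantor set argument with a
Gaussian system.

\begin{prop}\label{orderone}
For every lacunary sequence $(n_m)$ there are $\kappa>0$, a weakly mixing
system, and sets $A$ of arbitrarily small positive measure such that
\[
p(A\cap T^{-n_m}A)\le\exp\big(-p(A)^{-\kappa}\big)\quad\text{for all }m.
\]
\end{prop}

\begin{proof}
First let $h_{k+1}\ge Qh_k$ with $Q\ge80$. Let $\mathcal I_k$ be the family
of closed intervals of length $4/h_{k+1}$ centered at the points $\theta$
with $h_k\theta\in\frac12+\Z$. Each member of $\mathcal I_k$ contains two
disjoint members of $\mathcal I_{k+1}$. So there is a Cantor set on which
$h_k\theta$ is within $2/Q$ of $\frac12+\Z$ for all $k$.

Take a continuous probability measure $\sigma$ on this set. The stationary
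centered Gaussian process $(G_n)$ with covariance
$\int\cos(2\pi n\theta)\,d\sigma(\theta)$ has continuous spectral measure,
so it is weakly mixing; see~\cite{CFS}. The variance of $G_0+G_{h_k}$ is at
most $16\pi^2/Q^2$. Hence
\[
\mathbb P(G_0>1,\ G_{h_k}>1)\le\mathbb P(G_0+G_{h_k}>2)
\le e^{-Q^2/(8\pi^2)}\le e^{-Q}.
\]

Now suppose that $n_{m+1}\ge\rho n_m$, and let $Q=\rho^J\ge80$. Split
$(n_m)$ into $J$ subsequences as before. Take the product of the
corresponding Gaussian systems, and let $A$ be the product of the sets
$\{G_0>1\}$. Then $p(A)=q^J$, where $q=\mathbb P(G_0>1)$, and
$p(A\cap T^{-n_m}A)\le\exp(-\rho^J)$ for all $m$. Define $\kappa$ by
$q^{-\kappa}=\rho$. The product of these systems over all large $J$ has the
required sets.
\end{proof}

Theorem~\ref{main} leaves open how much mixing is possible at a fixed
order.
\medskip

\noindent {\bf Question:} What is the supremum of those $\alpha$ for which
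every lacunary sequence is a sequence of $2$-non-recurrence for some
transformation that is $\alpha$-mixing on two sets? By Theorem~\ref{main}
it is at least $\frac12$. Is it less than $1$?

\end{document}
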